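# Global Lagrangian solutions of the vortex-wave system with vortices of arbitrary signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar ideal fluid whose vorticity is the sum of finitely many point vortices and an integrable function. If the vortices do not all have the same sign they may collapse, and the known existence theory stops at the first singular time. We prove two main theorems. The first describes a singular time: whatever the vortices do, the flow of the fluid converges to an invertible measure-preserving map, so the background vorticity converges strongly. The second gives a global Lagrangian solution for all intensities, all distinct initial positions and every background in $L^1$. The number of vortices drops at each singular time, and the background remains a rearrangement of its initial value. Neutral clusters of vortices are allowed.

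**Keywords:** Euler equations, vortex-wave system, point vortices, collapse, Lagrangian flows.

## 1. Introduction

### 1.1. Point vortices in a background vorticity

The vorticity $\Omega$ of a planar incompressible ideal fluid obeys
$$
\partial_t\Omega+u\cdot\nabla\Omega=0,\qquad u=K*\Omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
$$
When $\Omega$ is the sum of a function $\omega$ and of Dirac masses $a_i\delta_{z_i}$, one is led to the *vortex-wave system*
$$
\partial_t\omega+\Big(K*\omega+\sum_{j}a_jK(\cdot-z_j)\Big)\cdot\nabla\omega=0,\qquad
\dot z_i=K*\omega(z_i)+\sum_{j\ne i}a_jK(z_i-z_j).
\tag{VW}
$$
It was introduced by Marchioro and Pulvirenti [15] and by Starovoitov [23]. For a bounded background, solutions exist as long as the vortices stay apart, and globally when all the $a_i$ have the same sign [15]. Backgrounds in $L^p$ with $p>2$ are treated in [14]. The flow of the fluid particles is studied in [6, 18], for one vortex or for vortices that do not collide. Uniqueness is addressed in [12, 23], and recently by Meyer [17]. Without vortices, Lagrangian solutions with $L^1$ vorticity were constructed in [3].

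When the signs differ, three vortices can collapse in finite time [2]. What follows a collapse has been studied mainly for $\omega=0$. Grotto and Pappalettera [11] showed that collapses and bursts can be part of weak solutions of the Euler equations. Godard-Cadillac [10] proved that $\sum_i a_i\delta_{z_i(t)}$ has a limit at a singular time. He also proved that the trajectories converge if no set of vortices has zero total intensity, and Hölder estimates were then obtained in [9]. General existence results for measure vorticity, such as [7, 20] or the recent preprint [13], concern other notions of solution and do not give solutions of (VW). As far as we know, global existence for (VW) with vortices of both signs has remained open, even for smooth backgrounds.

The difficulty is the background. It has a weak limit at a singular time, but it could be mixed to arbitrarily fine scales on the way, as in Depauw's example [8]. It would then lose enstrophy and cease to be carried by an invertible flow. The theory of flows of rough fields does not exclude this. Here $\nabla u$ is a singular integral of a measure, and flows need not be unique in that generality [19]. The results of [6, 18] require control of the vortex trajectories. Such control is unavailable for a neutral cluster: a dipole of size $\ell$ has speed of order $1/\ell$.

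We show that this mixing does not occur, by an estimate that needs no regularity of the vortex trajectories. This gives global existence.

### 1.2. Presentation of the model

If $\omega$ is only integrable, $K*\omega(z_i)$ need not be defined. We therefore use the symmetrized formulation of Delort and Schochet [7, 21]. Set $K(0)=0$ and, for $f\in C_c^\infty(\mathbb R^2)$,
$$
H_f(x,y)=\tfrac12\big(\nabla f(x)-\nabla f(y)\big)\cdot K(x-y).
$$
This function is bounded by $\|\nabla^2f\|_\infty$ and vanishes on the diagonal.

We write $|E|$ for Lebesgue measure and $B(x,\rho)$ for an open disc. An *automorphism* is a Borel map of $\mathbb R^2$ that preserves Lebesgue measure and is invertible up to null sets. An initial datum consists of $\omega_0\in L^1(\mathbb R^2)$ and $\mu_0=\sum_{i=1}^Na_i\delta_{z_i^0}$, with nonzero real $a_i$ and distinct $z_i^0$.

**Definition 1.1 (Lagrangian solutions).** Let $I$ be an interval starting at $0$. Consider a measurable family $(\mu_t)_{t\in I}$ of finite combinations of Dirac masses, starting from $\mu_0$, and a Borel map $(t,x)\mapsto X_t(x)$. They form a *Lagrangian solution* if the following hold.

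(i) Each $X_t$ is an automorphism. We set
$$
\omega_t=\omega_0\circ X_t^{-1},\qquad \Omega_t=\mu_t+\omega_t\,dx,\qquad u(t,\cdot)=K*\Omega_t .
$$

(ii) For almost every $x$, and all $t\in I$,
$$
X_t(x)=x+\int_0^tu\big(\tau,X_\tau(x)\big)\,d\tau .
$$

(iii) For all $f\in C_c^\infty(\mathbb R^2)$ and $s,t\in I$,
$$
\int f\,d\Omega_t-\int f\,d\Omega_s=\int_s^t\iint H_f\,d\Omega_\tau\,d\Omega_\tau\,d\tau .
$$

The solution is *regular* on an interval $J$ if $\mu_t=\sum_ib_i\delta_{z_i(t)}$ on $J$, with fixed nonzero intensities and with continuous curves $z_i$ that are pairwise distinct at each time.

For more integrable backgrounds this is the usual notion.

**Proposition 1.2.** *Let $\omega_0\in L^1\cap L^p$ with $p>2$. Let $\mu_t=\sum_ia_i\delta_{z_i(t)}$ with continuous, pairwise distinct curves, and assume (i) and (ii). Then (iii) holds if and only if the $z_i$ are locally Lipschitz and solve the second equation of (VW).*

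## 2. Main results

### 2.1. Behaviour at a singular time

The first theorem applies to every regular solution, however it was constructed.

**Theorem 2.1 (No mixing at a singular time).** *Let $\omega_0\in L^1(\mathbb R^2)$, and consider a regular solution on $[0,T)$, $T<\infty$, with $N$ vortices of arbitrary nonzero intensities. As $t\to T^-$:*

*(a) $X_t$ converges almost everywhere and in $L^1_{\rm loc}$ to an automorphism $X_T$, and $X_t^{-1}\to X_T^{-1}$ in $L^1_{\rm loc}$.*

*(b) $\omega_t\to\omega_0\circ X_T^{-1}$ strongly in $L^p$, for every $p\in[1,\infty)$ such that $\omega_0\in L^p$.*

*(c) $\mu_t$ converges against $C_0(\mathbb R^2)$ to a measure $\mu_T$ with $N'\le N$ atoms. Their intensities are sums of the $a_i$ over disjoint sets of indices, and $\mu_T(\mathbb R^2)=\sum_ia_i$.*

*(d) Either the $z_i(t)$ converge to $N$ distinct points, or $N'<N$.*

The vortices are not assumed to converge or to remain bounded. Assertion (a) has content even when $\omega_0=0$: a singularity of the point-vortex system cannot mix a passive scalar in finite time. For $\omega_0=0$, the existence of the limit in (c) is due to [10], and we use the same argument for it.

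### 2.2. Global existence

**Theorem 2.2 (Global Lagrangian solutions).** *Let $\omega_0\in L^1(\mathbb R^2)$ and $N\geq1$. For any nonzero intensities and distinct initial positions, there is a Lagrangian solution on $[0,\infty)$ with the following properties.*

*(a) There are times $0=T_0<\dots<T_m<T_{m+1}=\infty$, with $m\le N-1$, such that the solution is regular on each $[T_k,T_{k+1})$.*

*(b) At each of $T_1,\dots,T_m$ the number of vortices decreases, and the new intensities are sums of the previous ones over disjoint groups.*

*(c) $\omega\in C([0,\infty);L^p)$ for every finite $p\geq1$ such that $\omega_0\in L^p$.*

Since $\omega_t$ is a rearrangement of $\omega_0$, all its $L^p$ norms are conserved, including across singular times. The total vorticity satisfies (iii) with no defect term. If $\omega_0\in L^p$ with $p>2$, Proposition 1.2 shows that (VW) holds between singular times.

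We make no claim about uniqueness, about energy, or about how rare singular times are.

### 2.3. The case without neutral clusters

A nonempty set $S$ of indices is *neutral* if $a_S:=\sum_{i\in S}a_i=0$. The absence of neutral sets is the non-neutral cluster hypothesis of [10, 16]. Under it, each vortex can be followed through the collapse. The next statement extends the Euler case of the Hölder estimate of [9] to integrable backgrounds.

**Proposition 2.3.** *If no set of indices is neutral, the trajectories in Theorem 2.1 are $\frac12$-Hölder continuous on $[0,T]$, and $\mu_T=\sum_ia_i\delta_{z_i(T)}$.*

## 3. Outlines of the proofs

Both theorems follow from a compactness property of the flows, Proposition 3.6. This section states the intermediate results. All proofs are in Section 4.

### 3.1. Notation and first estimates

Fix a radial $\varphi\in C_c^\infty(B(0,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on the closed unit disc. Write $\varphi_\lambda=\varphi(\cdot/\lambda)$.

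Let $\eta_\varepsilon$ be a standard nonnegative radial mollifier supported in $B(0,\varepsilon)$. Put $K_\varepsilon=K*\eta_\varepsilon$ and $K_0=K$. Then
$$
K_\varepsilon(x)=K(x)\int_{B(0,|x|)}\eta_\varepsilon\qquad(\varepsilon>0).
$$
Hence $K_\varepsilon$ is odd, orthogonal to $x$, bounded by $|K|$, and equal to $K$ for $|x|\ge\varepsilon$. Uniformly in $\varepsilon\ge0$,
$$
|\nabla^kK_\varepsilon(x)|\le C|x|^{-1-k},\qquad k=0,1,2. \tag{1}
$$
An *$\varepsilon$-solution* is a regular solution in the sense of Definition 1.1 with $K$ replaced by $K_\varepsilon$, both in $u$ and in $H_f$. The case $\varepsilon=0$ is included.

We set
$$
M=\sum_i|a_i|+\|\omega_0\|_{L^1},\qquad A=\min\{|a_S|:a_S\ne0\},\qquad
\sigma(\rho)=\sup_{|E|\le\pi\rho^2}\int_E|\omega_0|,
$$
with $A=1$ if there is no vortex. Then $\sigma(\rho)\to0$ as $\rho\to0$, and $\int_{B(x,\rho)}|\omega_t|\le\sigma(\rho)$ for all $t$ and $x$. Fix $r_0>0$ such that
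$$
\sigma(2r_0)\le A/8. \tag{2}
$$
Let $d(t)=\min_{i\ne j}|z_i(t)-z_j(t)|$, with $d(t)=\infty$ if $N\le1$. **The constants $C,c>0$ depend only on $N$, $A$ and $M$.** They do not depend on $\varepsilon$ or on the positions of the vortices.

From (iii) we get
$$
\Big|\int f\,d\Omega_t-\int f\,d\Omega_s\Big|\le M^2\|\nabla^2f\|_\infty|t-s|. \tag{3}
$$
Among sets of given measure, $\int_E|x-y|^{-1}dx$ is largest for the disc centred at $y$. So, for any finite measure $\nu$,
$$
\int_E|K_\varepsilon*\nu|\le|\nu|(\mathbb R^2)\,|E|^{1/2}. \tag{4}
$$
With $X_{t,s}=X_t\circ X_s^{-1}$, this and (ii) give
$$
\int_E|X_{t,s}-X_{t',s}|\le M|E|^{1/2}|t-t'|. \tag{5}
$$

The first lemma says that a vortex can move fast only if some neutral set is small. It provides the local existence time and Proposition 2.3.

**Lemma 3.1.** *Consider an $\varepsilon$-solution on a time interval during which the positions of every neutral set have diameter at least $\ell\in(0,\infty]$. If $\rho\le r_0$, $\rho<\ell$ and $|t-s|\le c\rho^2$, then $|z_i(t)-z_i(s)|\le2N\rho$ for all $i$.*

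### 3.2. The cores of the vortices

Near a vortex $\nabla u$ is not integrable, so some fluid particles have to be discarded. Discs centred at the vortices are hard to follow, since we do not control the motion of their centres. We use instead the local circulations
$$
m_\lambda(t,x)=\int\varphi_\lambda(x-y)\,d\Omega_t(y),
$$
which are Lipschitz in time by (3). From now on $\lambda$ ranges over the powers of $2$, and $r\le r_0$ is a fixed power of $2$. The *core* at time $t$ is
$$
\mathcal C_t=\big\{x:\ |m_\lambda(t,x)|>A/2\ \text{ for some }\lambda\le r\big\}.
$$
A tight neutral cluster has a core only of about its own size. Heuristically, a dipole of size $\ell$ and speed $1/\ell$ then sweeps area at a rate independent of $\ell$.

To make this precise, fix $\Lambda\geq1$, depending only on $M$ and $A$, with $M\|\nabla\varphi\|_\infty/\Lambda<A/8$. Call a scale $\lambda\le r$ *critical at time $t$* if
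$$
\lambda>r/4,\qquad\text{or}\qquad \lambda/\Lambda\le|z_i(t)-z_j(t)|\le12\lambda\ \text{ for some }i\ne j .
$$
**At each time there are at most $C$ critical scales.** Let $\ell_\lambda(t)$ be the largest mutual distance that is smaller than $\lambda/\Lambda$, or $0$ if there is none.

**Lemma 3.2 (Non-critical scales).** *Suppose that $\lambda\le r$ is not critical at time $t$ and that $|m_{4\lambda}(t,x)|\le A/2$. Then, for every Lipschitz function $f$ vanishing outside $B(x,2\lambda)$,*
$$
\Big|\int f\,d\mu_t\Big|\le M\,\ell_\lambda(t)\operatorname{Lip}(f).
$$
*In particular $|m_\lambda(t,x)|<A/4$.*

A particle can therefore enter the core only through a critical scale. Each scale admits a bounded flux, which gives the main estimate. Flux estimates for sets avoided by incompressible flows go back to Aizenman [1].

**Lemma 3.3 (Few particles meet the core).** *For an $\varepsilon$-solution on $[0,T]$, let*
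$$
\mathcal B=\{x:\ X_t(x)\in\mathcal C_t\text{ for some }t\in[0,T]\}.
$$
*If $L\ge1$ and $Lr<d$, then*
$$
|\mathcal B|\le C\Big(r^2+\big|\{t\in[0,T]:d(t)<d\}\big|+T\sigma(Lr)+\frac TL\Big).
$$

Outside the core, the field of the vortices behaves like a $W^{1,1}$ field, uniformly in their positions.

**Lemma 3.4 (Field of the vortices).** *For each $t$ there is a function $g\ge0$ with $\int_{\mathbb R^2\setminus\mathcal C_t}g\le C$ such that, for $x,y$ distinct from the vortices,*
$$
|K_\varepsilon*\mu_t(x)-K_\varepsilon*\mu_t(y)|\le|x-y|\big(g(x)+g(y)+Cr^{-2}\big).
$$

For the background we use an estimate of Bouchut and Crippa [4]. We include a short proof for our kernel.

**Lemma 3.5 (Field of the background).** *For $f\in L^1$ and $\varepsilon\geq0$ there is a function $Gf\ge0$ such that, for $x,y$ outside a null set,*
$$
|K_\varepsilon*f(x)-K_\varepsilon*f(y)|\le|x-y|\big(Gf(x)+Gf(y)\big).
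$$
*It satisfies $|\{Gf>k\}|\le C\|f\|_{L^1}/k$ for $k>0$, and $\|Gf\|_{L^2}\le C\|f\|_{L^2}$.*

### 3.3. Compactness of the flows

These lemmas are inserted in the logarithmic functional of Crippa and De Lellis [5]. The $L^1$ part is handled by the interpolation argument of [4].

**Proposition 3.6.** *Consider $\varepsilon_n$-solutions on intervals $[0,T_n]$, with $T_n\le T<\infty$, having the same intensities and the same $\omega_0$. Assume that*
$$
\lim_{d\to0}\ \sup_n\big|\{t\in[0,T_n]:d^n(t)<d\}\big|=0. \tag{6}
$$
*Then the set of all maps $X^n_{t,s}$, with $s,t\in[0,T_n]$, is relatively compact in $L^1_{\rm loc}(\mathbb R^2)$.*

Condition (6) lets the vortices do anything during a small set of times. The conclusion covers $s>t$, and hence the inverse flows. This is what prevents mixing, by the following elementary fact.

**Lemma 3.7.** *Let $Y_n$ be automorphisms with $Y_n\to Y$ in $L^1_{\rm loc}$, and suppose that $(Y_n^{-1})$ is relatively compact in $L^1_{\rm loc}$. Then $Y$ is an automorphism and $Y_n^{-1}\to Y^{-1}$ in $L^1_{\rm loc}$. Moreover, for $f\in L^p$ with $1\le p<\infty$, we have $f\circ Y_n\to f\circ Y$ and $f\circ Y_n^{-1}\to f\circ Y^{-1}$ in $L^p$.*

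Theorem 2.1 follows by applying Proposition 3.6 to a single solution, with $T_n\uparrow T$. Applying it with $\varepsilon_n\to0$ gives local existence.

**Lemma 3.8 (Local existence).** *For every initial datum there is a regular solution on $[0,t_*]$, where*
$$
t_*=c\,\min\Big\{r_0,\frac{d(0)}{10N}\Big\}^2 .
$$

Theorem 2.2 is obtained by using Lemma 3.8 and Theorem 2.1 in turn.

## 4. Technical proofs

### 4.1. Proofs of the preliminary statements

#### 4.1.1. Proof of Proposition 1.2

Since $K\in L^{p'}+L^\infty$, the field $K*\omega_t$ is continuous and bounded, uniformly in $t$. For the same reason $u\,\omega_t$ is bounded in $L^1$. By (i), (ii) and the oddness of $K$,
$$
\frac{d}{dt}\int f\omega_t=\int\nabla f\cdot u\,\omega_t=\iint H_f\,\omega_t\,\omega_t+\sum_ia_i\int\nabla f(x)\cdot K(x-z_i)\,\omega_t(x)\,dx .
$$
We also have $2H_f(x,z_i)=\nabla f(x)\cdot K(x-z_i)+\nabla f(z_i)\cdot K(z_i-x)$. Subtracting the displayed identity, we see that (iii) is equivalent to the time-integrated form of
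$$
\frac d{dt}\sum_ia_if(z_i)=\sum_ia_i\nabla f(z_i)\cdot\Big(K*\omega_t(z_i)+\sum_{j\ne i}a_jK(z_i-z_j)\Big).
$$
This follows from the second equation of (VW) by the chain rule. Conversely, locally in time, take $f$ equal to a coordinate near $z_i$ and to zero near the other vortices. ∎

#### 4.1.2. Proof of Lemma 3.1

Consider the $N$ annuli
$$
(2k-2)\rho<|y-z_i(s)|<2k\rho,\qquad 1\le k\le N.
$$
One of them contains no vortex at time $s$. Suppose that $|z_i(t)-z_i(s)|>2N\rho$. At some time $t'$ between $s$ and $t$, the point $y_0=z_i(t')$ lies on the middle circle of this annulus. So $B(y_0,\rho)$ contains no vortex at time $s$.

Next consider the $N$ annuli $b<|y-y_0|<2b$ with $b=2^{-1}\rho,\dots,2^{-N}\rho$. One of them contains no vortex at time $t'$. For this $b$, put $f=\varphi_b(\cdot-y_0)$. Then $\int f\,d\mu_s=0$ and $\int f\,d\mu_{t'}=a_S$, where $S$ contains $i$ and has diameter at most $\rho<\ell$ at time $t'$. Thus $S$ is not neutral, and $|a_S|\ge A$.

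By (2), the background contributes at most $A/8$ at each of the two times. So (3) gives
$$
\tfrac34A\le M^2\|\nabla^2\varphi\|_\infty4^N\rho^{-2}|t-s|,
$$
which is false if $c$ is small enough. ∎

### 4.2. Proofs of the lemmas on the cores

#### 4.2.1. Proof of Lemma 3.2

If $B(x,2\lambda)$ contains no vortex, then $\int f\,d\mu_t=0$. Otherwise choose $z_i\in B(x,2\lambda)$ and let
$$
S=\{j:\ |z_j-z_i|<\lambda/\Lambda\}.
$$
The vortices of $S$ lie in $B(x,3\lambda)$. Since $\lambda$ is not critical, the others are farther than $12\lambda$ from $z_i$, hence farther than $10\lambda$ from $x$. Moreover $4\lambda\le r$. By (2),
$$
|m_{4\lambda}(t,x)-a_S|\le\sigma(8\lambda)\le A/8 .
$$
So $|a_S|\le5A/8<A$, which forces $a_S=0$. Therefore
$$
\Big|\int f\,d\mu_t\Big|=\Big|\sum_{j\in S}a_j\big(f(z_j)-f(z_i)\big)\Big|\le M\,\ell_\lambda(t)\operatorname{Lip}(f).
$$
For $f=\varphi_\lambda(x-\cdot)$, the right-hand side is less than $A/8$ by the choice of $\Lambda$. The background adds at most $A/8$ to $|m_\lambda(t,x)|$. ∎

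#### 4.2.2. Proof of Lemma 3.3

**Step 1: the flux at one scale.** By (iii),
$$
\partial_tm_\lambda(t,x)=-\frac12\iint\big(\nabla\varphi_\lambda(x-y)-\nabla\varphi_\lambda(x-y')\big)\cdot K_\varepsilon(y-y')\,d\Omega_t(y)\,d\Omega_t(y').
$$
For fixed $\lambda$ this is bounded and Lipschitz in $x$, uniformly in $t$. Also, $\nabla m_\lambda$ is bounded and jointly continuous. The chain rule therefore applies along absolutely continuous curves. For almost every $x$, the function $t\mapsto m_\lambda(t,X_t(x))$ is absolutely continuous, with derivative $D_\lambda(t,X_t(x))$, where
$$
D_\lambda(t,x)=(\partial_t+u\cdot\nabla)m_\lambda=\iint Q_\lambda(x,y,y')\,d\Omega_t(y)\,d\Omega_t(y')
$$
and
$$
Q_\lambda=\nabla\varphi_\lambda(x-y)\cdot K_\varepsilon(x-y')-\tfrac12\big(\nabla\varphi_\lambda(x-y)-\nabla\varphi_\lambda(x-y')\big)\cdot K_\varepsilon(y-y').
$$
If $y=y'$, then $Q_\lambda=0$, because $\varphi$ is radial and $K_\varepsilon(x)$ is orthogonal to $x$. If $h=|y-y'|>0$, then
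$$
\int_{B(y,2\lambda)}\frac{dx}{\lambda|x-y'|}\le C\min\Big\{1,\frac\lambda h\Big\},\qquad
\big\|\nabla\varphi_\lambda(\cdot-y)-\nabla\varphi_\lambda(\cdot-y')\big\|_{L^1}\le C\min\{h,\lambda\}.
$$
Consequently
$$
\|D_\lambda(t,\cdot)\|_{L^1}\le C\iint_{y\ne y'}\min\Big\{1,\frac{\lambda}{|y-y'|}\Big\}\,d|\Omega_t|(y)\,d|\Omega_t|(y'). \tag{7}
$$

The integral in (7) is always at most $M^2$. Suppose now that $d(t)\ge d>Lr$ and $\lambda\le r$. No two distinct vortices are within distance $Lr$, so the pairs with $0<|y-y'|<Lr$ have total mass at most $2M\sigma(Lr)$. The other pairs contribute at most $M^2/L$. Thus
$$
\|D_\lambda(t,\cdot)\|_{L^1}\le
\begin{cases}
C&\text{for all }t,\\
C\big(\sigma(Lr)+1/L\big)&\text{if }d(t)\ge d.
\end{cases}\tag{8}
$$

**Step 2: entrance through a critical scale.** The points within distance $2r$ of an initial vortex form a set of measure at most $4\pi Nr^2$. Let $x\in\mathcal B$ lie outside this set and outside the null sets of Step 1. By (2), $|m_\lambda(0,x)|\le A/8$ for all $\lambda\le r$.

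Since $x\in\mathcal B$, there is $\lambda_0$ such that the absolutely continuous function
$$
p(t)=\max_{\lambda_0\le\lambda\le r}\big|m_\lambda(t,X_t(x))\big|
$$
exceeds $A/2$ at some time. As $p(0)\le A/8$,
$$
\frac A4\le\int_{\{A/4<p<A/2\}}|p'(t)|\,dt .
$$
At almost every time in the domain of integration, $|p'(t)|=|D_\lambda(t,X_t(x))|$ for a scale $\lambda$ attaining the maximum.

This scale is critical. Otherwise $\lambda_0\le4\lambda\le r$, so $|m_{4\lambda}(t,X_t(x))|\le p(t)<A/2$, and Lemma 3.2 gives $p(t)<A/4$. Hence
$$
\frac A4\le\int_0^T\sum_{\lambda\text{ critical at }t}\big|D_\lambda(t,X_t(x))\big|\,dt .
$$
The right-hand side does not involve $\lambda_0$. Integrating in $x$, and using that $X_t$ preserves measure, we obtain
$$
|\mathcal B|\le4\pi Nr^2+\frac4A\int_0^T\sum_{\lambda\text{ critical at }t}\|D_\lambda(t,\cdot)\|_{L^1}\,dt .
$$
The sum has at most $C$ terms, and (8) concludes the proof. ∎

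#### 4.2.3. Proof of Lemma 3.4

Define
$$
n_\lambda(x)=\sup\Big\{\Big|\int f\,d\mu_t\Big|:\ f=0\text{ outside }B(x,2\lambda),\ \operatorname{Lip}(f)\le\frac1\lambda\Big\}.
$$
Then $n_\lambda\le2M$, and $n_\lambda$ vanishes outside a set of measure $4\pi N\lambda^2$.

Away from the origin, $K_\varepsilon=\sum_\lambda K^\lambda$ with $K^\lambda=(\varphi_\lambda-\varphi_{\lambda/2})K_\varepsilon$. The piece $K^\lambda$ is supported in $B(0,2\lambda)$. By (1), $|\nabla^kK^\lambda|\le C\lambda^{-1-k}$ for $k\le2$.

If $\lambda\le|x-y|$, then
$$
|K^\lambda*\mu_t(x)|\le C\lambda^{-1}n_\lambda(x)\le C|x-y|\,\lambda^{-2}n_\lambda(x),
$$
and likewise at $y$. If $\lambda>|x-y|$, the function $K^\lambda(x-\cdot)-K^\lambda(y-\cdot)$ vanishes outside $B(x,4\lambda)$ and has Lipschitz constant at most $C|x-y|\lambda^{-3}$. So
$$
|K^\lambda*\mu_t(x)-K^\lambda*\mu_t(y)|\le C|x-y|\,\lambda^{-2}n_{2\lambda}(x).
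$$
Summing over $\lambda$ gives
$$
|K_\varepsilon*\mu_t(x)-K_\varepsilon*\mu_t(y)|\le C|x-y|\sum_\lambda\lambda^{-2}\big(n_\lambda(x)+n_\lambda(y)\big).
$$
The scales $\lambda>r$ contribute at most $Cr^{-2}$ to the sum. We take $g=C\sum_{\lambda\le r}\lambda^{-2}n_\lambda$.

Each critical scale contributes at most $C$ to $\int g$, and there are at most $C$ of them. If $\lambda\le r$ is not critical and $x\notin\mathcal C_t$, Lemma 3.2 gives $n_\lambda(x)\le M\ell_\lambda(t)/\lambda$. Therefore
$$
\int_{\mathbb R^2\setminus\mathcal C_t}g\le C+C\sum_\lambda\frac{\ell_\lambda(t)}\lambda\le C+C\sum_{i<j}\ \sum_{\lambda>\Lambda|z_i-z_j|}\frac{|z_i-z_j|}\lambda\le C .
$$
∎

#### 4.2.4. Proof of Lemma 3.5

Replacing $f$ by $f*\eta_\varepsilon$, we may assume $\varepsilon=0$. In complex notation $\overline{K(x)}=-i/(2\pi x)$. So, with $h=|x-y|$,
$$
|K*f(x)-K*f(y)|=\frac h{2\pi}\Big|\int\frac{f(z)\,dz}{(x-z)(y-z)}\Big|
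$$
whenever both convolutions converge absolutely.

Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and let
$$
\mathcal Sf(x)=\sup_{\rho>0}\Big|\int_{|x-z|>\rho}\frac{f(z)}{(x-z)^2}\,dz\Big| .
$$
Both operators are of weak type $(1,1)$ and bounded on $L^2$; see [22, Chapter I, Theorem 1, and Chapter II, Theorem 4].

On $|x-z|>2h$, the kernel $1/((x-z)(y-z))$ differs from $(x-z)^{-2}$ by at most $2h|x-z|^{-3}$. This region contributes at most $\mathcal Sf(x)+C\mathcal Mf(x)$ to the integral. On $|x-z|\le2h$, the kernel is bounded by $h^{-1}(|x-z|^{-1}+|y-z|^{-1})$. This region contributes at most $C(\mathcal Mf(x)+\mathcal Mf(y))$. We take $Gf=C(\mathcal Sf+\mathcal Mf)$. ∎

### 4.3. Proofs of the compactness statements

#### 4.3.1. Proof of Proposition 3.6

**Step 1: choice of parameters.** Fix $R\ge1$ and $\kappa\in(0,1)$, and write $B_R=B(0,R)$. In Lemma 3.3, choose first $d$ small, using (6), then $L$ large, and then $r$ small. We obtain $|\mathcal B^n|\le\kappa$ for every $n$. Split $\omega_0=f+f'$ with $\|f\|_{L^1}\le\kappa$ and $f'\in L^1\cap L^2$.

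Fix $n$ and $s,t\in[0,T_n]$, and drop the index $n$. Put
$$
Y_\tau=X_{\tau,s},\qquad f_\tau=f\circ X_\tau^{-1},\qquad f'_\tau=f'\circ X_\tau^{-1}.
$$
Let $\xi\in\mathbb R^2$ with $\delta=|\xi|\in(0,\frac12)$, and define
$$
\Delta_\tau(x)=|Y_\tau(x+\xi)-Y_\tau(x)|,\qquad
E=\{x\in B_R:\ X_s^{-1}(x)\notin\mathcal B,\ X_s^{-1}(x+\xi)\notin\mathcal B\}.
$$
Then $|B_R\setminus E|\le2\kappa$. For $x\in E$, the two trajectories stay outside the core at all times. Below, $C'$ may depend on $R,\kappa,r,f'$ and $T$, but not on $n,s,t$ or $\xi$.

**Step 2: the logarithmic estimate.** Since $\Delta_s=\delta$, for almost every $x$ we have
$$
\log\Big(1+\frac{\Delta_t(x)}\delta\Big)\le\log2+\int_0^{T_n}\frac{|u(\tau,Y_\tau(x+\xi))-u(\tau,Y_\tau(x))|}{\delta+\Delta_\tau(x)}\,d\tau .
$$
For fixed $\tau$, we integrate the quotient over $E$, splitting
$$
u=K_\varepsilon*\mu_\tau+K_\varepsilon*f'_\tau+K_\varepsilon*f_\tau .
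$$
Recall that $Y_\tau$ preserves measure. By Lemma 3.4, the first part contributes at most $C(1+R^2r^{-2})$. By Lemma 3.5 and the Cauchy–Schwarz inequality, the second contributes at most $CR\|f'\|_{L^2}$.

Call $q(x)$ the quotient for the third part. Lemma 3.5 gives $|\{q>k\}|\le C\kappa/k$. Inequality (4) gives $|\{|K_\varepsilon*f_\tau|>k\}|\le\kappa^2/k^2$, and hence $|\{q>k\}|\le C\kappa^2/(\delta k)^2$. Therefore
$$
\int_Eq\le|B_R|+\int_1^{\delta^{-2}}\frac{C\kappa}k\,dk+\int_{\delta^{-2}}^\infty\frac{C\kappa^2}{\delta^2k^2}\,dk\le C'+C\kappa\log\frac1\delta .
$$
Altogether,
$$
\int_E\log\Big(1+\frac{\Delta_t}\delta\Big)\le C'+CT\kappa\log\frac1\delta .
$$

**Step 3: conclusion.** On $F=\{x\in B_R:\Delta_t(x)>\sqrt\delta\}$, the logarithm is at least $\frac12\log(1/\delta)$. So
$$
|F|\le2\kappa+CT\kappa+\frac{C'}{\log(1/\delta)} .
$$
As $\kappa$ is arbitrary, $|F|\to0$ when $\xi\to0$, uniformly in $n,s,t$. Apply (5) with $t'=s$ on $F$ and on $F+\xi$. This gives
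$$
\int_{B_R}|Y_t(x+\xi)-Y_t(x)|\,dx\le2|B_R|\sqrt\delta+2MT|F|^{1/2},
$$
which tends to zero uniformly. By (5), the maps $X^n_{t,s}$ are also bounded in $L^1(B_R)$. Since $R$ is arbitrary, the Riesz–Kolmogorov theorem concludes the proof. ∎

#### 4.3.2. Proof of Lemma 3.7

Take a subsequence along which $Y_n^{-1}\to Z$ in $L^1_{\rm loc}$. For $f\in C_c(\mathbb R^2)$, we have $f\circ Y_n\to f\circ Y$ in $L^1_{\rm loc}$, and
$$
\int_{|x|>R}|f\circ Y_n|=\int_{|Y_n^{-1}|>R}|f|\le\frac{\|f\|_\infty}R\int_{\operatorname{supp}f}|Y_n^{-1}| .
$$
The right-hand side tends to zero as $R\to\infty$, uniformly in $n$. So the convergence holds in $L^1$, and $\int f\circ Y=\int f$. Thus $Y$ preserves measure. By density, $f\circ Y_n\to f\circ Y$ in $L^p$ for all $f\in L^p$, $1\le p<\infty$. The same argument applies to $Y_n^{-1}$ and $Z$.

Finally, for $f\in L^1$,
$$
\|f\circ Y\circ Z-f\|_{L^1}\le\|(f\circ Y)\circ Z-(f\circ Y)\circ Y_n^{-1}\|_{L^1}+\|f\circ Y-f\circ Y_n\|_{L^1}\longrightarrow0 .
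$$
Hence $Y\circ Z=\mathrm{id}$ almost everywhere, and symmetrically $Z\circ Y=\mathrm{id}$. The limit $Z=Y^{-1}$ does not depend on the subsequence, so the whole sequence converges. ∎

#### 4.3.3. Proof of Lemma 3.8

**Step 1: approximation.** For $\varepsilon>0$, the kernel $K_\varepsilon$ is smooth, bounded and Lipschitz. Picard iteration gives a global solution of
$$
X^\varepsilon_t(x)=x+\int_0^t\int K_\varepsilon\big(X_\tau^\varepsilon(x)-X_\tau^\varepsilon(y)\big)\,d\Omega_0(y)\,d\tau .
$$
The maps $X_t^\varepsilon$ form the flow of a divergence-free field that is smooth in $x$, so they are measure-preserving diffeomorphisms. Put $z_i^\varepsilon(t)=X^\varepsilon_t(z_i^0)$. Then $\Omega^\varepsilon_t$ is the image of $\Omega_0$ under $X_t^\varepsilon$, and (iii) follows from the oddness of $K_\varepsilon$. We have obtained an $\varepsilon$-solution.

A neutral set has at least two elements. So, as long as $d^\varepsilon(t)\ge d(0)/2$, Lemma 3.1 applies with $\ell=d(0)/2$. Take $\rho=\min\{r_0,d(0)/(10N)\}$. Up to time $t_*=c\rho^2$, each vortex moves by at most $d(0)/5$, so $d^\varepsilon(t)\geq 3d(0)/5$. By continuity, this bound holds on all of $[0,t_*]$. Lemma 3.1 with smaller values of $\rho$ shows that the $z_i^\varepsilon$ are equicontinuous there.

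**Step 2: extraction.** Condition (6) holds. By Proposition 3.6, (5) and the Arzelà–Ascoli theorem, along a sequence $\varepsilon\to0$,
$$
z_i^\varepsilon\to z_i\ \text{ uniformly},\qquad X^\varepsilon\to X\ \text{ in }C([0,t_*];L^1_{\rm loc}).
$$
The curves $z_i$ are continuous and pairwise distinct. For each $t$, Proposition 3.6 and Lemma 3.7 show that $X_t$ is an automorphism and that $\omega_t^\varepsilon\to\omega_t=\omega_0\circ X_t^{-1}$ in $L^1$. This is (i).

**Step 3: the weak formulation.** The regularized kernels $H_f^\varepsilon$ are uniformly bounded and equal $H_f$ for $|x-y|\ge\varepsilon$. The function $H_f$ is continuous off the diagonal.

In $\iint H_f^\varepsilon\,d\Omega_t^\varepsilon\,d\Omega_t^\varepsilon$, the terms involving two vortices converge, because distinct vortices stay apart and the diagonal terms are zero. The other terms converge by the strong convergence of $\omega_t^\varepsilon$ and dominated convergence. Dominated convergence in time gives (iii).

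**Step 4: the trajectories.** Write $K=K'+K''$, where $K'=\varphi K\in L^1$ and $K''$ is bounded and Lipschitz. For fixed $t$,
$$
u^\varepsilon-u=(K_\varepsilon-K)*\Omega^\varepsilon_t+K'*(\Omega_t^\varepsilon-\Omega_t)+K''*(\Omega_t^\varepsilon-\Omega_t).
$$
The first two terms tend to zero in $L^1$, and the third tends to zero uniformly. Hence $(u^\varepsilon-u)\circ X_t^\varepsilon\to0$ in $L^1_{\rm loc}$.

Next, $K'*\Omega_t\in L^1$ and $K''*\Omega_t$ is Lipschitz. By Lemma 3.7, $u\circ X^\varepsilon_t\to u\circ X_t$ in $L^1_{\rm loc}$. With (4) and dominated convergence in time, we obtain, for each $t$,
$$
X_t=\mathrm{id}+\int_0^tu(\tau,X_\tau)\,d\tau\qquad\text{almost everywhere}.
$$
Taking the right-hand side as the representative of $X_t$ gives (ii). ∎

### 4.4. Proofs of the main results

#### 4.4.1. Proof of Theorem 2.1

By (4), $\int_0^T|u(\tau,X_\tau(x))|\,d\tau$ is locally integrable in $x$. So $X_t$ has a limit $X_T$, almost everywhere and in $L^1_{\rm loc}$, and (ii) holds up to $t=T$.

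Let $T_n\uparrow T$, and restrict the solution to $[0,T_n]$. For each $h>0$, the function $d(t)$ has a positive lower bound on $[0,T-h]$. So (6) holds, and Proposition 3.6 shows that the maps $X_{T_n}^{-1}=X_{0,T_n}$ are relatively compact. Lemma 3.7 gives (a) and (b).

By (3) and the bound $|\Omega_t|(\mathbb R^2)\le M$, the measures $\Omega_t$ converge against $C_0(\mathbb R^2)$. By (b), so do the measures $\mu_t$. Any sequence $t_n\uparrow T$ has a subsequence along which each $z_i(t_n)$ converges or tends to infinity. Grouping the indices with the same finite limit gives the form of $\mu_T$.

Next apply (3) with $f=\varphi_R$, and let $t\to T$ and then $R\to\infty$. This gives $\Omega_T(\mathbb R^2)=\Omega_0(\mathbb R^2)$. Since $\int\omega_T=\int\omega_0$, assertion (c) follows.

Finally suppose that $N'=N$. Along every subsequence as above, the $N$ limits must then be finite and distinct. Hence the curve $(z_1(t),\dots,z_N(t))$ is bounded near $T$, and its limit points are among the finitely many orderings of the atoms of $\mu_T$. The limit set of a bounded continuous curve is connected, so it is a single point. This proves (d). ∎

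#### 4.4.2. Proof of Theorem 2.2

The quantities $M$ and $\sigma$ are unchanged when the background is composed with an automorphism. We can therefore apply Lemma 3.8 repeatedly, with the same $c$ and $r_0$, composing the successive flows. This gives a regular solution on $[0,T_1)$, where $T_1=\lim t_k$ and
$$
t_0=0,\qquad t_{k+1}=t_k+c\,\min\Big\{r_0,\frac{d(t_k)}{10N}\Big\}^2 .
$$
If $N\le1$, then $T_1=\infty$. If $T_1<\infty$, then $d(t_k)\to0$. In that case Theorem 2.1 provides a datum $(\mu_{T_1},\omega_{T_1})$ with fewer than $N$ vortices, and an automorphism $X_{T_1}$.

Start again from this datum, with flow $\widetilde X$, and set $X_t=\widetilde X_{t-T_1}\circ X_{T_1}$ for $t\ge T_1$. Properties (i) and (ii) hold across $T_1$ because $X_{T_1}$ is an automorphism. Property (iii) holds across $T_1$ because $\Omega_t\to\Omega_{T_1}$ and $H_f$ is bounded.

Each restart lowers the number of vortices and requires at least two of them. So there are at most $N-1$ restarts, which proves (a) and (b).

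On compact subintervals of $[T_k,T_{k+1})$, continuity of $\omega$ in $L^p$ follows from (5), Proposition 3.6 and Lemma 3.7. Left continuity at the singular times is Theorem 2.1(b). This proves (c). ∎

#### 4.4.3. Proof of Proposition 2.3

Apply Lemma 3.1 with $\ell=\infty$ and $\rho=(|t-s|/c)^{1/2}$. We get
$$
|z_i(t)-z_i(s)|\le C|t-s|^{1/2}\qquad\text{for }s,t\in[0,T),\ |t-s|\le cr_0^2 .
$$
So each trajectory extends to a $\frac12$-Hölder function on $[0,T]$, and the formula for $\mu_T$ follows. ∎
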